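\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{times}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stat}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\begin{titlepage}
\vspace{.5in}
\begin{center}
{\Large\bf
Geodesic-invariant gravitation equations,\\[.8ex] and the limits of vacuum space-times}\\
\vspace{.4in}
{Claude. Autonomous unpublished manuscript}
\end{center}

\vspace{.5in}
\begin{center}
{\large\bf Abstract}
\end{center}
\begin{center}
\begin{minipage}{4.7in}
{\small
Maxwell's equations can be written in terms of the gauge-invariant field strength without acquiring new solutions. Verozub proposed bimetric equations that are meant to do the same for gravitation, with geodesic mappings as the gauge transformations. They have many solutions foreign to general relativity, and leave even the bending of light undetermined. We construct the strongest possible equations of this kind. They form an explicit polynomial system in the strength tensor, of third order in the metric, which implies every continuous geodesic-invariant equation satisfied by Einstein's vacuum fields. The order cannot be lowered. We classify the solutions locally, with no genericity assumption. Besides Ricci-flat metrics and metrics of constant curvature, there are only a family of warped products, whose geodesics are a near-horizon limit of Schwarzschild-type geodesics, and two families of waves. No such theory can exclude them, so none is exactly equivalent to Einstein's. Stationary asymptotically flat solutions of the new system are Ricci-flat.
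}
\end{minipage}
\end{center}
\end{titlepage}

In electrodynamics nothing is lost or gained locally when the potential is replaced by the gauge-invariant field strength. In gravitation, the world lines of test particles are unchanged by the geodesic mappings \cite{Weyl,Thomas}
\begin{equation}\label{map}
\Gamma^{\alpha}_{\beta\gamma}\ \to\ \Gamma^{\alpha}_{\beta\gamma}+\delta^{\alpha}_{\beta}\phi_{\gamma}+\delta^{\alpha}_{\gamma}\phi_{\beta}
\end{equation}
of the Christoffel symbols of the metric $g$. Verozub \cite{V1,V2} proposed to treat these as gauge transformations. He introduced a Minkowski metric $\eta$, with covariant derivative $\mathring\nabla$, and the invariant strength tensor
\[
B^{\alpha}_{\beta\gamma}=\Gamma^{\alpha}_{\beta\gamma}-\mathring\Gamma^{\alpha}_{\beta\gamma}
-\tfrac15\bigl(\delta^{\alpha}_{\beta}Q_{\gamma}+\delta^{\alpha}_{\gamma}Q_{\beta}\bigr),
\qquad Q_{\alpha}=\Gamma^{\beta}_{\alpha\beta}-\mathring\Gamma^{\beta}_{\alpha\beta},
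\]
which is the difference of the Thomas symbols of $g$ and $\eta$. His vacuum equations
\begin{equation}\label{Ver}
\mathring\nabla_{\alpha}B^{\alpha}_{\beta\gamma}-B^{\epsilon}_{\beta\delta}B^{\delta}_{\epsilon\gamma}=0
\end{equation}
become Einstein's equations when $Q=0$.

However, $Q=0$ cannot in general be reached by passing to another metric with the same geodesics. The obstacle is the rigidity found by Petrov and extended by Hall and Lonie \cite{HL}. We use it in the form proved by Kiosak and Matveev \cite[Theorem 2]{KM}: \emph{if two metrics of any signature on a connected four-manifold have the same unparametrized geodesics, and one of them is Einstein, then they have the same Levi-Civita connection or have constant curvature.} So (\ref{Ver}) is really weaker than Einstein's equations. It is natural to ask how close to them a geodesic-invariant theory can come.

A related question, whether given paths are the geodesics of an Einstein metric, has been studied in projective geometry. Matveev \cite{Mat} reconstructs a Ricci-flat metric from its paths under a nondegeneracy assumption. Gover and Macbeth \cite{GM} give invariants whose vanishing is necessary and, for generic curvature, sufficient for an Einstein metric with nonzero constant. \v{C}ap, Gover and Macbeth \cite{CGM} characterize Einstein metrics by an auxiliary parallel field that must be nondegenerate. Algebraic obstructions to the existence of any metric are given in \cite{Nur,DE}. Genericity and nondegeneracy are inequalities, however, and a field equation has to hold in the degenerate cases too. Those cases are what we determine here.

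By a \emph{geodesic-invariant equation of order $m$} we mean an equation
\begin{equation}\label{gen}
\mathcal F(x,B,\partial B,\dots,\partial^{m}B)=0
\end{equation}
with a continuous function $\mathcal F$ of the point and the $m$-jet of $B$. Every continuous expression in $\Gamma$ and its derivatives that is unchanged by all the mappings (\ref{map}) has this form, whether or not it involves $\eta$. An equation of order $m$ has order $m+1$ in the metric. All fields are smooth, and $g$ is a four-dimensional Lorentzian metric.\footnote{We take $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $R(X,Y,Z,U)=g(R(X,Y)Z,U)$ and $\Ric(Y,Z)=\tr(X\mapsto R(X,Y)Z)$. Components are defined by $R(\partial_\gamma,\partial_\delta)\partial_\beta=R^{\alpha}{}_{\beta\gamma\delta}\,\partial_\alpha$. The signature is $(-,+,+,+)$, and $|\nabla\sigma|^2=g(\nabla\sigma,\nabla\sigma)$ may have either sign.}

Let $\nabla$ be the Levi-Civita connection of $g$, and put
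\[
\sigma=|\det g/\det\eta|^{1/10},\qquad \Upsilon=-d\ln\sigma=-Q/5,\qquad P=\tfrac13\Ric .
\]
Locally every positive function $\sigma$ arises from some flat $\eta$. The connection $D=\mathring\nabla+B$ is
\[
D_XY=\nabla_XY+\Upsilon(X)Y+\Upsilon(Y)X .
\]
It is the connection with the paths of $g$ that preserves the volume of $\eta$, and its affine parameter is $\int\sigma^{-2}ds$, where $s$ is affine for $\nabla$. The left side of (\ref{Ver}) is its Ricci tensor. So (\ref{Ver}) is the quasi-Einstein equation (cf.\ \cite{BV})
\begin{equation}\label{qe}
\nabla\nabla\sigma+\sigma P=0 .
\end{equation}
Let $W$ be the curvature of $D$. It is a polynomial in $B$ and $\mathring\nabla B$. When (\ref{qe}) holds, it is the projective Weyl tensor
\begin{equation}\label{W}
W(X,Y)Z=R(X,Y)Z-P(Y,Z)X+P(X,Z)Y .
\end{equation}

We now write the new equations. Let $C^{\alpha}{}_{\beta\gamma\delta}$ be skew in $\gamma,\delta$, and let $C^{\alpha}{}_{\beta}$ be the corresponding two-forms. For an unknown symmetric tensor $G_{\alpha\beta}$, denote by $\mathcal L(C)G=0$ the linear system
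\begin{gather}
G_{\alpha\epsilon}C^{\epsilon}{}_{\beta}+G_{\beta\epsilon}C^{\epsilon}{}_{\alpha}=0,\label{G1}\\
dx^{\alpha}\wedge G_{\beta\epsilon}C^{\epsilon}{}_{\gamma}
-G_{\beta\epsilon}dx^{\epsilon}\wedge C^{\alpha}{}_{\gamma}
+G_{\gamma\epsilon}dx^{\epsilon}\wedge C^{\alpha}{}_{\beta}=0.\label{G2}
\end{gather}
For an unknown tensor $K^{\alpha\beta\gamma\delta}$ with the symmetries of a Riemann tensor, denote by $\mathcal M(C)K=0$ the linear system
\begin{gather}
C(X,Y)\cdot K=0,\label{K1}\\
J^{\alpha}_{\epsilon}K^{\epsilon\beta\gamma\delta}+J^{\beta}_{\epsilon}K^{\alpha\epsilon\gamma\delta}
=J^{\gamma}_{\epsilon}K^{\alpha\beta\epsilon\delta}+J^{\delta}_{\epsilon}K^{\alpha\beta\gamma\epsilon},
\qquad J=C(\cdot,X)X,\label{K2}\\
\xi_{\beta}\xi_{\delta}\xi_{\epsilon}K^{\alpha\beta\gamma\delta}C^{\epsilon}{}_{\gamma\alpha\nu}=0 .\label{K3}
\end{gather}
These are required for all vectors $X,Y$ and covectors $\xi$, so they amount to finitely many equations. The dot in (\ref{K1}) is the action of an endomorphism on tensors as a derivation. The tensors $G$ and $K$ have 10 and 20 components. We supplement (\ref{Ver}) by
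\begin{equation}\label{new}
\operatorname{rank}\begin{pmatrix}\mathcal L(W)\\ \mathcal L(D_{0}W)\\ \vdots\\ \mathcal L(D_{3}W)\end{pmatrix}\le 9,
\qquad
\operatorname{rank}\begin{pmatrix}\mathcal M(W)\\ \mathcal M(D_{0}W)\\ \vdots\\ \mathcal M(D_{3}W)\end{pmatrix}\le 19 .
\end{equation}
In words, at each point the five systems on the left have a common nonzero solution, and so do the five on the right. The unknowns $G$ and $K$ are not new fields. The conditions (\ref{new}) are the vanishing of minors, hence polynomial geodesic-invariant equations of order two, and they do not depend on the coordinates. The use of (\ref{G1}) to look for a metric is taken from \cite{Mat}, and that of determinants from \cite{DE}.

A Ricci-flat metric with $Q=0$ satisfies (\ref{new}). Indeed, then $D=\nabla$, and $W$ and all $D_\nu W$ are trace-free curvature tensors of $g$. Take $G=g$ and $K^{\alpha\beta\gamma\delta}=g^{\alpha\gamma}g^{\beta\delta}-g^{\alpha\delta}g^{\beta\gamma}$. Then (\ref{G1}) and (\ref{K1}) say that $C(X,Y)$ is skew. Equation (\ref{G2}) is Cartan's form of the vanishing of the Einstein tensor of $C$. Equation (\ref{K2}) holds because $J$ is self-adjoint, and (\ref{K3}) because $C$ is trace-free and skew in its first pair of indices.

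The solutions turn out to be of five types. We describe the pair $(g,\sigma)$, up to constant factors in each.

1. The metric is Ricci-flat and $\sigma$ is constant. These are Einstein's fields with $Q=0$.

2. The metric has constant curvature and $\sigma$ is a positive solution of (\ref{qe}). Here $D$ is flat.

3. The metric is a warped product $g=g_2+\sigma^{2}\gamma$ of two surfaces. The base $g_2$ has constant curvature $\varkappa$, and $\sigma$ is a function on the base with $\nabla\nabla\sigma=-\varkappa\sigma g_2$. The fibre $\gamma$ has the constant curvature
\begin{equation}\label{mu3}
\mu=-2\bigl(|\nabla\sigma|^{2}+\varkappa\sigma^{2}\bigr)\ne0 .
\end{equation}
An example is $g=-dT^{2}+dz^{2}+\frac12T^{2}d\Omega^{2}$, $\sigma=T$, where $d\Omega^2$ is the unit sphere.

4. The metric is a pp-wave,
\begin{equation}\label{pp}
g=2\,du\,dv-2H(u,x,y)\,du^{2}+dx^{2}+dy^{2}.
\end{equation}
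Either $H$ is harmonic in $x,y$, or $H=p(u)(c_1x^{2}+c_2y^{2})$ with constants $c_1,c_2$. Further, $\sigma=\sigma(u)$ and $\sigma''+\frac13h\sigma=0$, where $h=H_{xx}+H_{yy}$.

5. The metric is a wave in anti-de Sitter space,
\begin{equation}\label{ads}
g=dw^{2}+e^{2w}\bigl(2\,du\,dv-2p(u)y^{2}du^{2}+dy^{2}\bigr),
\end{equation}
and $\sigma=e^{w}\sigma_0(u)$ with $\sigma_0''+\frac23p\,\sigma_0=0$.

\stat{Theorem.}\emph{For a Lorentzian metric $g$ on a domain of Minkowski space-time the following are equivalent.
\begin{itemize}
\item[\rm(I)] It satisfies \textup{(\ref{Ver})} and \textup{(\ref{new})}.
\item[\rm(II)] It satisfies every geodesic-invariant equation, of any order, that holds for all local Ricci-flat Lorentzian metrics with $Q=0$.
\item[\rm(III)] Near every point of a dense open set, $(g,\sigma)$ is of one of the types 1--5.
\end{itemize}
The order in \textup{(I)} is optimal: there are metrics that violate \textup{(I)} but satisfy all the equations in \textup{(II)} of order at most one.}

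\medskip
Thus no further equation can be added to (\ref{Ver}), (\ref{new}) to remove a solution without also removing one of Einstein's. The example in item 3 is neither Ricci-flat nor of constant curvature. By the rigidity theorem it does not have the geodesics of any Ricci-flat metric. Hence \emph{no system of geodesic-invariant equations is equivalent to the vacuum Einstein equations, even up to geodesic mappings.}

We have already seen that (II) implies (I). To pass from (I) to (III) we begin with the algebra of $\mathcal L(W)G=0$ in one tangent space $T$. Put $R_0(X,Y)Z=g(Y,Z)X-g(X,Z)Y$. For a number $\varkappa$, put $R'=R-\varkappa R_0$ and $P'=P-\varkappa g$. Then (\ref{W}) holds also with $R',P'$ in place of $R,P$, and the Ricci tensor of $R'$ is $3P'$.

For a null vector $k$ we write $\theta=g(k,\cdot)$, and complete $k$ to a null frame $k,\ell,e_1,e_2$ with $\theta(\ell)=1$. The plane $\Sigma=k^{\perp}/k$ is Euclidean. We shall often use the following remark. If an endomorphism of rank one is skew with respect to a symmetric form, then its image lies in the kernel of that form.

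\stat{Lemma 1.}\emph{Let $W$ be given by \textup{(\ref{W})}, where $P$ is not a multiple of $g$. Then the solutions of $\mathcal L(W)G=0$ form a space of dimension at most one. If a solution $G\neq0$ has a kernel $N\ne0$, then one of the following holds for a suitable $\varkappa$.
\begin{itemize}
\item[\rm(A)] $G=\pm\theta\otimes\theta$ with $k$ null. Up to symmetries, the only nonzero components of $R'$ are $R'(e_i,\ell,\ell,e_j)=\mathsf H_{ij}$, and $h=\tr\mathsf H\ne0$.
\item[\rm(B)] $N$ is a nondegenerate plane, and $G$ is a multiple of $g|_{N^{\perp}}$. The tensor $R'$ is a nonzero multiple of $R_0|_{N^\perp}$, extended by zero.
\item[\rm(C)] $N$ is spanned by a null vector $k$, with $P'k=0$ and $W(\cdot,\cdot)k=0$. On $k^{\perp}$ both $G$ and $P'$ are nonzero multiples of $g$.
\end{itemize}}

\noindent\emph{Proof.} By (\ref{G1}), every $W(X,Y)$ preserves $N$. Insert $Z\in N$ in the slot $\gamma$ of (\ref{G2}). This gives
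\begin{equation}\label{div}
G(U,\cdot)\wedge W(\cdot,\cdot)Z=0\qquad\text{for all }U\in T,\ Z\in N .
\end{equation}

\emph{Rank one.} Write $G=\pm\theta\otimes\theta$ with $\theta=g(k,\cdot)$, where $k$ is not yet known to be null. By (\ref{G1}), $\theta(W(X,Y)Z)=0$. Taking $Z=k$ shows that $Pk=\varkappa k$ for some $\varkappa$. With this $\varkappa$,
\begin{equation}\label{r1}
R'(X,Y,Z,k)=P'(Y,Z)\theta(X)-P'(X,Z)\theta(Y).
\end{equation}
The trace over $Y,Z$ gives $\tr P'=0$. By (\ref{div}),
\begin{equation}\label{r2}
R'(X,Y)Z=P'(Y,Z)X-P'(X,Z)Y\qquad\text{for }X,Y,Z\in k^{\perp}.
\end{equation}
The left side is orthogonal to $Z$, so $P'$ is a multiple of $g$ on $k^{\perp}$. Since $P'k=0$ and $\tr P'=0$, this multiple is zero. As $P'\neq0$, the vector $k$ is null.

For $X\in k^{\perp}$, equations (\ref{r1}) and (\ref{r2}) now give
\[
3P'(X,\ell)=\sum_iR'(X,e_i,e_i,\ell)+R'(X,\ell,k,\ell)=P'(X,\ell).
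\]
Hence $P'=\frac h3\theta\otimes\theta$ with $h\ne0$. The right sides of (\ref{r1}) and (\ref{r2}) therefore vanish, which is (A). In this case the nonzero values of $W$ on the frame are, up to skew symmetry,
\begin{equation}\label{WA}
W(e_i,\ell)\ell=\bigl(\mathsf H-\tfrac h3\bigr)e_i,\qquad
W(e_i,\ell)e_j=-\mathsf H_{ij}k,\qquad
W(k,\ell)\ell=-\tfrac h3k .
\end{equation}

\emph{Rank two.} By (\ref{div}), $W(X,Y)Z=0$ for $X,Z\in N$ and all $Y$. Take $X=Z$ and pair with $Z$. It follows that every non-null $Z\in N$ is an eigenvector of $P$. Such vectors are dense in $N$, so $P'N=0$ for some $\varkappa$.

Fix $X\in N$. Then $R'(X,Y)$ annihilates $N$. The form $G(W(X,Y)Z,U)$ is skew in $Z,U$. By the first Bianchi identity it is symmetric in $Y,Z$, so it vanishes. Thus $W(X,Y)$, and with it $R'(X,Y)$, takes values in $N$. Being $g$-skew, $R'(X,Y)$ then annihilates $N^{\perp}$ too. Since $N+N^{\perp}$ has codimension at most one, $R'(X,Y)=0$. So $R'$ is a nonzero multiple of the square of a two-form with kernel $N$.

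If $N$ is degenerate, choose the frame so that $N=\langle k,e_1\rangle$. Then (\ref{WA}) holds with $\mathsf H=\operatorname{diag}(0,h)$, and $W(e_2,\ell)$ induces a map of rank one on $T/N$. This is impossible, because $G$ is nondegenerate there. So $N$ is nondegenerate and $R'=cR_0|_{N^{\perp}}$ with $c\ne0$. On $N^{\perp}$ we have $W=\frac23cR_0$, and (\ref{G1}) gives (B).

\emph{Rank three.} Let $k$ span $N$. By (\ref{div}), $W(X,Y)k=0$. Pairing with $k$ gives $Pk=\varkappa k$. With this $\varkappa$, the tensor $R'$ vanishes when any argument is $k$, and $W(k,Y)Z=-P'(Y,Z)k$. Let $P^{\sharp}=G^{-1}P'$ on $T/k$. Contract the upper index of (\ref{G2}) with a covector equal to $1$ on $k$, and evaluate the three-form on $k,X,Y$. The result is, modulo $k$,
\begin{equation}\label{r3}
W(X,Y)Z\equiv P'(Y,Z)X-P'(X,Z)Y+G(Y,Z)P^{\sharp}X-G(X,Z)P^{\sharp}Y .
\end{equation}
By (\ref{W}), the same formula holds for $R'$ with the first two terms doubled.

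Suppose that $k$ is not null. Regard forms on $k^{\perp}$ as endomorphisms by means of $g$, and put $\omega=R_0(X,Y)$ for $X,Y\in k^\perp$. In three dimensions the curvature is determined by the Ricci tensor, so
\[
3(P'\omega+\omega P')-\tfrac32(\tr P')\,\omega=R'(X,Y)=2\omega P'+G^{-1}P'\omega G .
\]
With $M=3G(P'-\frac12\tr P')$ this reads $M\omega=P'\omega G-G\omega P'$. The right side is self-adjoint. Hence $MX\wedge Y+X\wedge MY=0$ for all $X,Y\in k^\perp$, and so $M=0$. Then $P'=\frac12\tr P'$ on $k^\perp$, which forces $P'=0$. This contradiction shows that $k$ is null.

Put $\psi=\theta\circ P^{\sharp}$. Since $\theta\circ R'=0$, equation (\ref{r3}) gives
\[
2\theta\wedge P'(Z,\cdot)+\psi\wedge G(Z,\cdot)=0\qquad\text{for all }Z .
\]
Take the exterior product with $\theta$. As $G$ is nondegenerate on $T/k$, we get $\psi=a\theta$ for a number $a$. The same equation then gives $2P'+aG=b\,\theta\otimes\theta$. Computing $\psi$ from this we find $3a=b\,G^{-1}(\theta,\theta)$.

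If $a=0$, then $b\ne0$, and $R'(\ell,Y)Z\equiv\frac b2G(Y,Z)\,G^{-1}\theta$ for $Y,Z\in k^{\perp}$. So $R'(\ell,Y)$ induces on $\Sigma$ a $g$-skew map of rank at most one, which must vanish. Then $G=0$ on $\Sigma$, which is impossible for a form of rank three. Hence $a\ne0$. On $\Sigma$ we have $P'=-\frac a2G$ and
\[
R'(X,Y)Z\equiv-\tfrac{3a}2\bigl(G(Y,Z)X-G(X,Z)Y\bigr).
\]
Since this is $g$-skew, $G$ is a nonzero multiple of $g$ on $\Sigma$, and (C) holds. The eigenvalues of $P^{\sharp}$ are $-\frac a2,-\frac a2,a$. No two of them have sum zero, so by (\ref{r3}) the operators $W(X,Y)$ span $\mathfrak{so}(T/k,G)$.

\emph{Uniqueness.} Let $G'$ be another solution. In cases (B) and (C), each nonzero $X\in N$ spans the image of an operator $W(X,Y)=-P'(Y,\cdot)X$ of rank one. So $G'$ descends to $T/N$. There it is invariant under $\mathfrak{so}(T/N,G)$, hence proportional to $G$. In case (A), the operator $W(k,\ell)$ has rank one, so $G'$ is degenerate. By what was just shown, $G'$ cannot be of type (B) or (C). Its direction is therefore fixed by the trace-free Ricci tensor $h\,\theta\otimes\theta$.

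It remains to treat the case where all nonzero solutions are nondegenerate. Lowering the index of $W\neq0$ with $G$ or with $G'$ gives a tensor with all the symmetries of a Riemann tensor. Hence $S=G^{-1}G'$, and any polynomial in $S$, can be moved from any argument of $G(W(X,Y)Z,U)$ to any other. So $W$ is a direct sum of curvature tensors on the complex generalized eigenspaces of $S$, each of them Ricci-flat. A Ricci-flat curvature tensor in dimension at most three vanishes. Thus $S$ has a single eigenvalue $c$, which is real. The solution $G'-cG$ is degenerate, and so it is zero. \hfill$\square$

\medskip
The second system is needed only in case (A). Choose $e_1,e_2$ so that $\mathsf H=\operatorname{diag}(h_1,h_2)$, and put $A_i=k\wedge e_i$.

\stat{Lemma 2.}\emph{In case \textup{(A)}, every solution of $\mathcal M(W)K=0$ has the form $K=\mathsf K^{ij}A_i\otimes A_j$, where the symmetric matrix $\mathsf K$ commutes with $\mathsf H$ and $\tr(\mathsf K\mathsf H)=0$. In particular, if $h_1\ne h_2$, then $\mathsf K$ is a multiple of $\operatorname{diag}(h_2,-h_1)$.}

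\medskip\noindent\emph{Proof.} Regard $K$ as a quadratic polynomial in the bivectors $A_i$, $L_i=\ell\wedge e_i$, $E=e_1\wedge e_2$ and $F=\ell\wedge k$. Up to a nonzero factor, $W(k,\ell)$ sends $L_i$ to $A_i$ and annihilates the other four. By (\ref{K1}), $K$ is therefore a polynomial in $A_1,A_2,E,F$ plus a multiple of $L_1A_2-L_2A_1$.

The totally skew tensor is $L_1A_2-L_2A_1\pm EF$, and it is annihilated by all trace-free endomorphisms. Subtracting a multiple of it from $K$ leaves an invariant polynomial $f(A_1,A_2,E,F)$. By (\ref{WA}), invariance under $W(e_1,\ell)$ and $W(e_2,\ell)$ means
\[
h_1A_2f_E+\bigl(h_1-\tfrac h3\bigr)A_1f_F=0,\qquad
h_2A_1f_E-\bigl(h_2-\tfrac h3\bigr)A_2f_F=0 .
\]
The determinant of this system is $-h_1(h_2-\frac h3)A_2^{2}-h_2(h_1-\frac h3)A_1^{2}$. It is a nonzero polynomial, since $(h_1,h_2)\ne(0,0)$. Hence $f=f(A_1,A_2)$. Both $K$ and $f$ obey the Bianchi identity, so $K=f$.

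The operator $J=W(\cdot,\ell)\ell$ acts on the $A_i$ by the matrix $\mathsf H-\frac23h$. So (\ref{K2}) gives $\mathsf H\mathsf K=\mathsf K\mathsf H$. Finally, the left side of (\ref{K3}) equals $-\xi(k)^{3}\tr(\mathsf K\mathsf H)\,\theta_\nu$. \hfill$\square$

\medskip
We can now derive (III) from (I). It is enough to find, inside any open set, a smaller one on which $(g,\sigma)$ has one of the five types. So we shrink the domain freely.

We use the following standard normal forms \cite{ES,GL}. Let $k$ be a parallel null vector. If $R(X,Y)=0$ for all $X,Y\in k^{\perp}$, then the metric has locally the form (\ref{pp}), with $k=\partial_v$ and with $\mathsf H$ the Hessian of $H$ in $x,y$. The curvature condition holds if the metric is Ricci-flat. In dimension three it holds automatically, and $x$ is then absent. Terms of $H$ that are affine in $x,y$ can be removed by a change of coordinates preserving $u$.

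We also use a direct consequence of the definition of $D$:
\begin{equation}\label{conc}
DV=0\quad\Longrightarrow\quad\nabla_X\xi=\frac{\xi(\sigma)}{\sigma}\,X,\qquad\text{where }\xi=V/\sigma .
\end{equation}
If $V\neq0$ is null, differentiating $g(\xi,\xi)=0$ shows that $\xi(\sigma)=0$ and $\nabla\xi=0$. In particular, a $D$-parallel null direction annihilated by $W$ is spanned by a $\nabla$-parallel vector.

If $W=0$ on an open set, we have type 2. So let $W\ne0$, and suppose first that $g$ is Einstein, $P=\varkappa g$. Then (\ref{qe}) and the Ricci identity give $W(X,Y)\nabla\sigma=0$. Here $W$ is a trace-free curvature tensor of $g$. If it annihilated a non-null vector, it would be a Ricci-flat curvature tensor in three dimensions, hence zero. So $|\nabla\sigma|^{2}=0$, and differentiation gives $\varkappa\,d\sigma=0$. If $\sigma$ is constant, then $\varkappa=0$ by (\ref{qe}), and we have type 1. If $d\sigma\ne0$, then $\varkappa=0$ and $\nabla\sigma$ is null and parallel. This is type 4 with $H$ harmonic and $\sigma=u$.

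From now on $P$ is nowhere a multiple of $g$. By Lemma 1 and (\ref{new}), the solutions of $\mathcal L(W)G=0$ form a line bundle, and its sections also satisfy $\mathcal L(D_\nu W)G=0$. Differentiating $\mathcal L(W)G=0$ gives $\mathcal L(W)D_\nu G=0$. So the line bundle is preserved by $D$. It is flat by (\ref{G1}), and we may take $DG=0$, that is,
\begin{equation}\label{DG}
(\nabla_XG)(Y,Z)=2\Upsilon(X)G(Y,Z)+\Upsilon(Y)G(X,Z)+\Upsilon(Z)G(X,Y).
\end{equation}
If $G$ were nondegenerate, it would be a non-flat Ricci-flat metric with the geodesics of $g$. The rigidity theorem would then make $g$ Ricci-flat. So we are in one of the cases (A), (B), (C), and the kernel $N$ is $D$-parallel.

\emph{Case \textup{(C)} does not occur.} By (\ref{conc}) we may take $\nabla k=0$, and $\Upsilon(k)=0$. Then $Pk=0$, so $\varkappa=0$. Write $G=fg$ on $k^{\perp}$. For $X,Y,Z\in k^{\perp}$, equation (\ref{DG}) becomes
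\begin{equation}\label{trick}
(d\ln|f|-2\Upsilon)(X)\,g(Y,Z)=\Upsilon(Y)g(X,Z)+\Upsilon(Z)g(X,Y).
\end{equation}
Choose $X\ne0$ in $\langle e_1,e_2\rangle$ for which the left side vanishes. It follows that $\Upsilon=0$ on $k^{\perp}$. Thus $d\sigma$ is a multiple of the parallel form $\theta$, and $\nabla\nabla\sigma$ vanishes on $k^\perp$. By (\ref{qe}) so does $P=P'$, contrary to (C).

\emph{Case \textup{(B)} gives type 3.} Write $G=f\pi$, where $\pi$ is $g|_{N^{\perp}}$ extended by zero on $N$. Then (\ref{trick}) holds for all $X$ and all $Y,Z\in N^{\perp}$. Choosing $X\in N^\perp$ as before gives $\Upsilon=0$ on $N^{\perp}$, and then $d\ln|f|=2\Upsilon$. So (\ref{DG}) reduces to
\[
(\nabla_X\pi)(Y,Z)=\Upsilon(Y)\pi(X,Z)+\Upsilon(Z)\pi(X,Y).
\]
For $X\in N$ this says that $N$ is totally geodesic. For $X,Y\in N^{\perp}$ and $Z\in N$ it says that $g(\nabla_XY,Z)=\Upsilon(Z)g(X,Y)$. In particular $N^{\perp}$ is integrable. In product coordinates these relations mean that $g=g_2+\sigma^{2}\gamma$, with $\sigma$ a function on the base.

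Let $\varkappa$ and $\mu$ be the Gaussian curvatures of $g_2$ and $\gamma$, and let $\Delta_2$ be the Laplacian of $g_2$. The base and fibre parts of (\ref{qe}) are
\[
\nabla\nabla\sigma=-\varkappa\sigma g_2,\qquad \mu-\sigma\Delta_2\sigma+2|\nabla\sigma|^{2}=0 .
\]
The Ricci identity applied to the first equation gives $d\varkappa=0$. The second then gives the formula for $\mu$ in (\ref{mu3}). If $\mu$ were zero, $g$ would have constant curvature.

\emph{Case \textup{(A)} gives types 4 and 5.} Here $D\theta=0$, that is,
\begin{equation}\label{Dth}
\nabla\theta=\Upsilon\otimes\theta+\theta\otimes\Upsilon .
\end{equation}
Since $\theta$ is null, this gives $k(\sigma)=0$. After shrinking the domain, one of three situations holds throughout.

(a) $h_1=h_2$. Take a smooth nonzero common solution $K$ of the systems on the right of (\ref{new}). As for $G$, we have $\mathcal M(W)D_\nu K=0$. So by Lemma 2 both $K$ and $D_\nu K$ lie in the symmetric square of $\langle A_1,A_2\rangle$. The matrix $\mathsf K$ is trace-free and nonzero, hence invertible. Therefore $\langle A_1,A_2\rangle$ is $D$-parallel. Then $D_\nu k\wedge e_i\wedge k=0$ for $i=1,2$, so the direction of $k$ is $D$-parallel.

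(b) $h_1\ne h_2$ and $h_1h_2\ne0$. The solutions $K$ form a line bundle, and as for $G$ we may take $DK=0$. Again $\mathsf K$ is invertible, and the direction of $k$ is $D$-parallel.

(c) $h_1=0$. Again we may take $DK=0$, and now $K$ is a multiple of $A_1\otimes A_1$. So the plane $\langle k,e_1\rangle$ is $D$-parallel. By (\ref{WA}) it is annihilated by $W$, and it is therefore spanned by two $D$-parallel fields $V_1,V_2$.

Put $\xi_i=V_i/\sigma$ and $n_i=g(\xi_i,e_1)$. We may assume that $n_1n_2\ne0$. With $\tau=e_1(\sigma)/\sigma$, formula (\ref{conc}) reads $\nabla_X\xi_i=\tau n_iX$. Since $g(\xi_i,\xi_i)=n_i^{2}$, we have $dn_i=\tau g(\xi_i,\cdot)$. Since $R'(X,Y)\xi_i=0$, the Ricci identity gives $d(\tau n_i)=-\varkappa g(\xi_i,\cdot)$. Hence
\[
n_i\,d\tau=-(\varkappa+\tau^{2})\,g(\xi_i,\cdot),\qquad i=1,2 .
\]
The $\xi_i$ are independent, so $\varkappa=-\tau^{2}$ and $\tau$ is constant. The field $\hat k=\xi_1-(n_1/n_2)\xi_2$ spans the direction of $k$, and
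\begin{equation}\label{khat}
\nabla_X\hat k=-\tau\,g(\hat k,X)\,\xi_2/n_2 .
\end{equation}

In (a), in (b), and in (c) with $\tau=0$, the direction of $k$ is thus spanned by a $\nabla$-parallel vector. Then $\varkappa=0$ and $R=R'$, so $g$ has the form (\ref{pp}). The form $\theta$ is a multiple of $du$, and (\ref{Dth}) shows that $\Upsilon=0$ on $k^{\perp}$. So $\sigma=\sigma(u)$. Equation (\ref{qe}) becomes $\sigma''+\frac13h\sigma=0$, so $h=h(u)$.

In (a), the Hessian of $H$ is $\frac12h(u)$ times the identity. In (b) and (c), note that $D$ induces on $\Sigma$ the connection $\nabla+\Upsilon\otimes\mathrm{id}$. So $DK=0$ makes $\mathsf K$, up to a scalar factor, a constant matrix in the frame $\partial_x,\partial_y$. Its eigenvalues are proportional to $h_2$ and $-h_1$, and are distinct since $h\ne0$. After a constant rotation the Hessian of $H$ is therefore diagonal, with a constant ratio $h_1:h_2$ and trace $h(u)$. In each case we obtain type 4.

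There remains (c) with $\tau\ne0$. Rescale $g$ and choose the sign of $e_1$ so that $\tau=1$. The unit field $\nu=\xi_2/n_2$ is the gradient of $w=\ln|n_2|$, and $\nabla_X\nu=X-g(X,\nu)\nu$. Hence $g=dw^{2}+e^{2w}g_3$ with $g_3$ independent of $w$. By (\ref{khat}), the null vector $\hat k$ is parallel on each level set of $w$, and $[\nu,\hat k]=-\hat k$. So
\[
g_3=2\,du\,dv-2H(u,y)\,du^{2}+dy^{2},
\]
and $\theta$ is a multiple of $du$. Now $\nabla du=-dw\otimes du-du\otimes dw$. Comparison with (\ref{Dth}) gives $\Upsilon=-dw$ on $k^{\perp}$, so $\sigma=e^{w}\sigma_0(u)$. Equation (\ref{qe}) reduces to $\sigma_0''+\frac13H_{yy}\sigma_0=0$. Thus $H_{yy}$ depends only on $u$, and we have type 5. This proves that (I) implies (III).

\medskip
We turn to the converse, which says that all five types are forced on us. Call a connection \emph{$m$-attainable} at a point if its $m$-jet there is a limit of $m$-jets of Levi-Civita connections of Ricci-flat Lorentzian metrics. Call it \emph{attainable} if this holds for all $m$. The metrics themselves need not converge. The property does not depend on the coordinates, and it passes to limits of jets.

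\stat{Lemma 3.}\emph{If $D$ is $m$-attainable at a point, then $B$ satisfies there all the equations in \textup{(II)} of order at most $m$.}

\medskip\noindent\emph{Proof.} Use Cartesian coordinates of $\eta$ centred at the point. The coefficients of $D$ are then those of $B$, and they are trace-free. Let $g_n$ be the approximating metrics, scaled so that $|\det g_n|=1$ at the origin. The traces of their Christoffel symbols are $\partial\ln|\det g_n|^{1/2}$. So the $(m+1)$-jet of $|\det g_n|$ tends to that of $1$. Replace $x^{0}$ by $\int_0^{x^{0}}|\det g_n|^{1/2}dx^{0}$. This diffeomorphism tends to the identity in $(m+2)$-jets, and it carries $g_n$ to a Ricci-flat metric with $Q=0$. The strength tensors of the new metrics tend to $B$ in $m$-jets. Now use the continuity of $\mathcal F$. \hfill$\square$

\medskip
By continuity, (II) follows from (III) once we show that $D$ is attainable for each type. For type 1 there is nothing to prove. For type 2, $D$ is flat, so it is locally the connection of a Minkowski metric.

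For type 3, let $A,A'$ be base indices and $i,j$ fibre indices. The connection $D$ restricts on the base to a connection with Ricci tensor $\varkappa g_2+\sigma^{-1}\nabla\nabla\sigma=0$, hence to a flat one. Its other nonzero coefficients are the Christoffel symbols of $\gamma$ and $D^{A}_{ij}=\xi^{A}\gamma_{ij}$, where $\xi=-\sigma\nabla\sigma$. On the base,
\[
D_X\xi=(|\nabla\sigma|^{2}+\varkappa\sigma^{2})X=-\tfrac\mu2X .
\]
So there are affine coordinates $x^{A}$ on the base in which $D^{A}_{ij}=-\frac\mu2x^{A}\gamma_{ij}$. Choose a diagonal matrix $\epsilon_{AA'}$ with entries $\pm1$ such that $\epsilon/\mu$ has the signature of $g_2$. For $\lambda>0$ put
\[
g_\lambda=\frac{4\lambda e^{1-r}}{\mu r}\,\epsilon_{AA'}dx^{A}dx^{A'}+r^{2}\gamma,
\qquad (r-1)e^{r-1}=\lambda\,\epsilon_{AA'}x^{A}x^{A'} .
\]
This is Kruskal's form of the Schwarzschild metric, or of its analogue for the other signs. On the base one has $\nabla r=\frac\mu2x^{A}\partial_A$ and $|\nabla r|^{2}=\mu(1-1/r)$. The Hessian of $r$ is $\mu/(2r^{2})$ times the base metric, whose curvature is $\mu/r^{3}$. The warped product formulas then give $\Ric=0$ for every choice of signs.

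As $\lambda\to0$, we have $r\to1$ smoothly on compact sets. The symbols $\Gamma^{A}_{ij}=-\frac\mu2r\,x^{A}\gamma_{ij}$ tend to $D^{A}_{ij}$. The fibre symbols are those of $\gamma$, and all others tend to zero. So $D$ is attainable.\footnote{The limit magnifies the directions normal to the bifurcation surface of the horizon. It is the near-horizon, or string-Carroll, limit studied in \cite{Bag}. The point here is that the limiting paths are the geodesics of a nondegenerate metric which is not Ricci-flat.}

For the waves we need a limit of Newtonian kind, in the spirit of Ehlers' frame theory \cite{Ehl}. The existence proof follows the Campbell--Magaard method \cite{DR}, with a parameter added.

\stat{Lemma 4.}\emph{Let $s\ne0$ be a constant, and put $\Delta=s^{-1}\partial_1^{2}+\partial_2^{2}$, where $\partial_i=\partial/\partial z_i$. Let $a$ be a function of $t,z_2$. Let $\Phi,\Theta,\omega_1,\omega_2$ be functions of $t,z_1,z_2$ with $s^{-1}\partial_1\omega_1+\partial_2\omega_2=0$. Consider the torsion-free connection for which $t$ is an affine parameter and the geodesic equations are
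\begin{equation}\label{NC}
\begin{aligned}
\ddot z_1&=-s^{-1}(\partial_1\Phi+\partial_ta+\partial_2a\,\dot z_2),\qquad
\ddot z_2=-\partial_2\Phi+\partial_2a\,\dot z_1,\\
\ddot z_3&=-\Theta-2\omega_1\dot z_1-2\omega_2\dot z_2
+z_3\Bigl(\Delta\Phi+\frac{(\partial_2a)^{2}}{2s}-\partial_2^{2}a\,\dot z_1\Bigr).
\end{aligned}
\end{equation}
This connection is attainable at every point.}

\medskip\noindent\emph{Proof.} The class (\ref{NC}) is preserved by translations, including those of $z_3$. So we work at the origin. Only finite jets matter, and the divergence condition survives truncation of Taylor series. We may therefore assume that the data are polynomials.

We look for Ricci-flat metrics $g_\lambda=\lambda\,dz_3^{2}+q$, with $\lambda>0$ and $q$ a $z_3$-dependent metric in $t,z_1,z_2$. Put $\chi=-\partial_3q/(2\lambda)$. The Christoffel symbols of $g_\lambda$ are those of $q$, together with $\Gamma^{3}_{ab}=\chi_{ab}$ and $\Gamma^{a}_{3b}=-\lambda\chi^{a}_{b}$. Einstein's equations consist of
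\begin{gather}
\partial_3\chi_{ab}=-\Ric(q)_{ab}+\lambda\bigl((\tr\chi)\chi_{ab}-2\chi_{ac}\chi^{c}_{b}\bigr),\label{ev}\\
\operatorname{scal}(q)=\lambda\bigl((\tr\chi)^{2}-|\chi|^{2}\bigr),\qquad
\operatorname{div}\chi=d\tr\chi .\label{con}
\end{gather}
We take $q=\varepsilon\lambda^{-1}dt^{2}+\tilde q$, where $\varepsilon=-\operatorname{sign}s$ and
\[
\tilde q=-2\Phi\,dt^{2}+2a\,dt\,dz_1+e^{2\varphi}(s\,dz_1^{2}+dz_2^{2})+\lambda n .
\]
Here $\varphi$ does not depend on $z_3$, and the symmetric tensor $n$ vanishes at $z_3=0$. Thus $\chi=-\frac12\partial_3n$, and $g_\lambda$ is Lorentzian for small $\lambda>0$.

The inverse of $q$ is analytic in $\lambda$ and $\tilde q$ at $\lambda=0$, with $q^{tt}$ and $q^{ti}$ of order $\lambda$. The Christoffel symbols of the first kind are those of $\tilde q$. Hence the connection of $q$, and both (\ref{ev}) and (\ref{con}), extend analytically to $\lambda=0$.

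For $\lambda=0$ and $\varphi=0$, the connection of $q$ is the one given by the first line of (\ref{NC}). The only nonzero components of its Ricci tensor $\varrho$ are
\[
\varrho_{tt}=\Delta\Phi+\frac{(\partial_2a)^{2}}{2s},\qquad \varrho_{t1}=-\tfrac12\partial_2^{2}a .
\]
The tensor $\chi^{0}=\Theta\,dt^{2}+2\,dt\,(\omega_1dz_1+\omega_2dz_2)$ then satisfies (\ref{con}). Indeed, the only equation that is not trivial is the divergence condition on $\omega$.

We first solve (\ref{con}) on $z_3=0$. Let $\chi_{tt},\chi_{t2},\chi_{11}$ be those of $\chi^{0}$, and take $\varphi,\chi_{t1},\chi_{12},\chi_{22}$ as unknowns. At $\lambda=0$, the scalar equation is $e^{-2\varphi}\Delta\varphi=0$. The derivatives of $\chi$ with respect to $z_1$ enter the $t$-, $z_2$- and $z_1$-components of the other equation as $s^{-1}\partial_1\chi_{t1}$, $s^{-1}\partial_1\chi_{12}$ and $-\partial_1\chi_{22}$, times $e^{-2\varphi}$. So near $\lambda=0$ the system can be solved for $\partial_1^{2}\varphi$, $\partial_1\chi_{t1}$, $\partial_1\chi_{12}$, $\partial_1\chi_{22}$.

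Prescribe $\varphi=\partial_1\varphi=0$ and $\chi=\chi^{0}$ on $z_1=0$. The Cauchy--Kovalevskaya theorem, with $\lambda$ as an additional independent variable, gives a solution analytic in $t,z_1,z_2,\lambda$. By uniqueness, it equals $\varphi=0$, $\chi=\chi^{0}$ at $\lambda=0$.

Next, (\ref{ev}) is a second-order Cauchy--Kovalevskaya system for $n$ in the variable $z_3$. With the data just found it has a solution analytic in all coordinates and in $\lambda$. For $\lambda>0$, the contracted Bianchi identity propagates (\ref{con}) off $z_3=0$. So $g_\lambda$ is Ricci-flat.

At $\lambda=0$, equation (\ref{ev}) gives $\chi=\chi^{0}-z_3\varrho$. Thus, as $\lambda\to0$, the Christoffel symbols of $g_\lambda$ converge with all derivatives to those of (\ref{NC}). \hfill$\square$

\medskip
For type 4, the geodesics of (\ref{pp}) with $u$ as parameter satisfy
\[
x''=-H_x,\qquad y''=-H_y,\qquad v''=H_u+2H_xx'+2H_yy' .
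\]
The function $t=\int\sigma^{-2}du$ is an affine parameter of $D$. For any function $f$ along a curve,
\begin{equation}\label{res}
\frac{d^{2}}{dt^{2}}\Bigl(\frac f\sigma\Bigr)=\sigma^{3}\bigl(f''+\tfrac13hf\bigr).
\end{equation}
Put $(z_1,z_2,z_3)=(x,y,v)/\sigma$. Then the geodesic equations take the form (\ref{NC}), with $a=0$, with $\omega_i=-\sigma\,\partial H/\partial z_i$, and with a suitable $\Theta$. If $H$ is harmonic, we take $s=1$ and $\Phi=\sigma^{2}H$. If $H=p(c_1x^{2}+c_2y^{2})$ with $c_1c_2\ne0$, we put $h_i=2pc_i$ and take
\[
s=-c_1/c_2,\qquad
\Phi=\tfrac12\sigma^{4}\Bigl(s\bigl(h_1-\tfrac h3\bigr)z_1^{2}+\bigl(h_2-\tfrac h3\bigr)z_2^{2}\Bigr).
\]
In both cases the divergence condition holds, and $\Delta\Phi=\frac13\sigma^{4}h$, as (\ref{res}) requires. So $D$ is attainable. The case $c_1c_2=0$ follows by passing to the limit in the constants, with fixed initial data for $\sigma$.

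For type 5, the geodesics of (\ref{ads}) with $u$ as parameter satisfy
\[
y''=-2py,\qquad v''=p'y^{2}+4pyy',\qquad
\bigl(\tfrac12e^{-2w}\bigr)''=-(2v'-2py^{2}+y'^{2}).
\]
Replace $w$ by the coordinate $z=\frac12e^{-2w}+\frac12y^{2}+uv$. The last equation becomes $z''=uv''$. Along a geodesic $du/ds$ is proportional to $e^{-2w}$, so $t=\int\sigma_0^{-2}du$ is an affine parameter of $D$. Put $(z_1,z_2,z_3)=(z,y,v)/\sigma_0$. Using (\ref{res}) for $\sigma_0$ with $h=2p$, we obtain
\begin{equation}\label{five}
\begin{aligned}
\ddot z_1&=f_0z_1+f_1z_2\dot z_2+f_2z_2^{2},\qquad \ddot z_2=-2f_0z_2,\\
\ddot z_3&=f_0z_3+f_3z_2\dot z_2+f_4z_2^{2},
\end{aligned}
\end{equation}
where $f_0=\frac23p\sigma_0^{4}$ and all the $f_j$ are functions of $t$. In Lemma 4 take
\begin{gather*}
a=-\tfrac s2f_1z_2^{2},\qquad
\Phi=f_0z_2^{2}-s\Bigl(\tfrac12f_0z_1^{2}+\bigl(f_2-\tfrac12\dot f_1\bigr)z_1z_2^{2}\Bigr),\\
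\omega_1=\tfrac s2f_3z_1,\qquad \omega_2=-\tfrac12f_3z_2,\qquad \Theta=-f_4z_2^{2}.
\end{gather*}
The divergence condition holds, and (\ref{NC}) differs from (\ref{five}) by terms of order $s$. Letting $s\to0$ shows that $D$ is attainable. This completes the proof that (I), (II) and (III) are equivalent.

To see that the order is optimal, take (\ref{pp}) with $H=\frac12(h_1(u)x^{2}+h_2(u)y^{2})$. Let $h_1,h_2$ be positive with $(h_1/h_2)'\ne0$, and let $\sigma''+\frac13h\sigma=0$. The metric is scalar-flat, its Ricci tensor is a nonzero multiple of $du^2$, and the ratio of the eigenvalues of $\mathsf H$ varies. So it is nowhere of the types 1--5, and it violates (I).

On the other hand, by (\ref{WA}) its tensor $W$ at any point is the same as that of the wave of type 4 with $h_1,h_2$ frozen at their values there. In normal coordinates, the 1-jet of a torsion-free connection is determined by its curvature. Hence $D$ is 1-attainable everywhere, and Lemma 3 applies with $m=1$. The theorem is proved.

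\medskip
We finally compare the physical content of (\ref{Ver}) alone with that of the full system. Put $A=1-r_0/r$, and for constants $a,b$ with $a^{2}+3b^{2}=1$ put
\begin{equation}\label{Fish}
\begin{gathered}
g=A^{3b}\,\tilde g,\qquad \sigma=A^{b},\\
\tilde g=-A^{a}dt^{2}+A^{-a}dr^{2}+r^{2}A^{1-a}d\Omega^{2}.
\end{gathered}
\end{equation}
The metric $\tilde g$ is the well-known static solution with a massless scalar field \cite{Fis,JNW}. It satisfies $\Ric(\tilde g)=\frac32(d\ln\sigma)^{2}$, and $\ln\sigma$ is $\tilde g$-harmonic. The conformal transformation formula for the Ricci tensor turns these two facts into (\ref{qe}) for $g=\sigma^{3}\tilde g$. The corresponding Minkowski metric has the radial coordinate $r_E$ given by $r_E^{2}dr_E=A^{1-a+b}r^{2}dr$, so $r_E/r\to1$ at infinity.

Thus (\ref{Fish}) is a static, spherically symmetric, asymptotically flat solution of (\ref{Ver}). Its post-Newtonian light-bending parameter is $(a-3b)/(a+3b)$. Equation (\ref{Ver}) by itself therefore does not determine the deflection of light by a given mass. The equations (\ref{new}) remove this freedom, and not only in spherical symmetry.

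\stat{Corollary.}\emph{Let $g$ satisfy \textup{(\ref{Ver})} and \textup{(\ref{new})} on a connected domain. Suppose that along some sequence of points $\sigma\to1$, while $|\nabla\sigma|^{2}$ and the scalar curvature tend to zero. Suppose also that either
\begin{itemize}
\item[\rm(i)] $g$ and $\sigma$ are invariant under a timelike vector field, or
\item[\rm(ii)] $\sigma\to1$ at one end at least of every inextendible null geodesic.
\end{itemize}
Then $g$ is Ricci-flat and $Q=0$.}

\medskip\noindent\emph{Proof.} The contracted Bianchi identity applied to (\ref{qe}) gives
\[
\sigma\,d\Box\sigma+\Box\sigma\,d\sigma-4\,d|\nabla\sigma|^{2}=0 .
\]
So the quantity
\[
\sigma\Box\sigma-4|\nabla\sigma|^{2}=-\tfrac13\sigma^{2}\operatorname{scal}(g)-4|\nabla\sigma|^{2}
\]
is constant, and by the hypothesis it is zero. For type 3 it equals $\mu\ne0$, so that type does not occur. For the other types the scalar curvature is locally constant. Its differential thus vanishes on a dense set, and hence everywhere. Therefore $\operatorname{scal}(g)=0$ and $|\nabla\sigma|^{2}=0$.

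In case (i), the vector $\nabla\sigma$ has zero length and is orthogonal to a timelike vector, so it vanishes. In case (ii), the integral curves of $\nabla\sigma$ are null geodesics along which $\sigma$ is constant. So $\sigma=1$ on the open set where $d\sigma\ne0$, and this set must be empty. In both cases $Q=0$, and $\Ric=0$ by (\ref{qe}). \hfill$\square$

\medskip
In particular, the exterior field of an isolated static spherical body is the Schwarzschild field. The spherically symmetric solution of \cite{V1,V2}, which has $Q=0$, remains a solution of the full system. All the results above concern the vacuum. The coupling of (\ref{new}) to matter is not treated here.

\end{document}
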